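# Real zeros and the distribution of non-contractible loops in the dense O(n) model on the cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dense $O(n)$ loop model is studied on a cylinder of finite perimeter $L$ and height $N$, with a fugacity $\alpha$ for the non-contractible loops. We prove that for every $n\ge0$ all zeros of the partition function in $\alpha^2$ are real and non-positive. This was known at the free-fermion point $n=0$, and it can fail for $n<0$. The number of pairs of non-contractible loops is therefore a sum of independent Bernoulli variables. The result covers the wrapping clusters of critical bond percolation on the square, triangular and hexagonal lattices. For $0\le n<2$ we also obtain the limiting density of the zeros and prove the $1/L$ asymptotics of every cumulant at arbitrary fugacity.

## I. Introduction

In the dense $O(n)$ model each cell of the square lattice carries two quarter-circles. They surround either the corners NW and SE, with weight $a$, or the corners SW and NE, with weight $b$. We take a cylinder with sites $(i,j)$, $i\in\mathbb Z_L$, $0\le j\le N$, where $L=2m$. At both ends the lines are closed by half-circles around the sites with odd $i$. The partition function is

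$$Z(\alpha)=\sum_{\text{configurations}} n^{\ell}\alpha^{k}\prod_{\text{cells}}(a\text{ or }b),\tag{1}$$

where $\ell$ counts the contractible loops and $k$ the non-contractible ones. The loops bound the clusters of the random-cluster model with $q=n^2$ [1]. The case $n=1$ is bond percolation, and $n=0$ describes dense polymers.

Alcaraz, Brankov, Priezzhev, Rittenberg and Rogozhnikov [2] found the density of non-contractible loops per unit height,

$$\rho_L\simeq\frac{\phi\cot(\phi/2)}{(\pi-\gamma)L},\qquad n=2\cos\gamma,\quad \alpha=2\cos(\phi/2),\tag{2}$$

by differentiating the large-$L$ expansion of the energy of the twisted $XXZ$ chain. At $n=0$ they also evaluated the finite-size partition function, as a product of factors linear in $\alpha^2$. Kenyon [3] proved such a factorization for spanning webs on general graphs in an annulus and deduced that their cycles are counted by independent Bernoulli variables. Both results rest on the determinant of a Laplacian.

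For $n>0$ less is known at finite size. Povolotsky [4] computed the mean density exactly at $n=\alpha=1$, $N=\infty$. In the continuum, $Z$ was predicted by Saleur and Bauer and by Cardy [5]. Annulus partition functions have since been studied rigorously in random conformal geometry [6], and scaling limits of the heights and loops have recently been established [7]. These works do not describe the distribution of $k$ on a finite lattice.

In this paper we show that the factorization does not require free fermions.

*Let $n\ge0$, and let the weights $a,b\ge0$ depend only on the row. Then for all even $L$ and all $N\ge1$ the partition function, unless it vanishes identically, has the form*

$$Z(\alpha)=C\,\alpha^{r}\prod_{j=1}^{d}(\alpha^2+\xi_j),\qquad C>0,\quad \xi_j>0.\tag{3}$$

*The same holds for the staggered weights specified by Eq. (4).*

For $0\le n<2$ the height representation of $Z$ has complex boundary weights, so positivity arguments do not apply to it. We overcome this by an exact identity, Eq. (13), which expresses $Z$ as a difference of two partition functions with non-negative weights. We then show that the phases of the two terms cannot coincide.

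Section II introduces the heights, and Section III derives the identity. Equation (3) is proved in Section IV. Section V gives its consequences for the distribution of loops and for the infinite cylinder. In Section VI we take $L$ large, find the density of the $\xi_j$, and prove Eq. (2) and its analogues for all cumulants. The Bethe-ansatz estimate needed there is proved in the Appendix.

## II. The height model on the cylinder

Let $n=2\cos\gamma$ with $0<\gamma\le\pi/2$. The simpler case $n\ge2$ is treated at the end of Section IV. A cell with spectral parameter $u$ has $a=\sin u$ and $b=\sin(\gamma-u)$. In row $j$ we give the parameter $u_j+\theta$ to the cells on the left of the odd sites and $u_j-\theta$ to those on their right, where

$$0\le\theta\le u_j\le\gamma-\theta,\qquad \gamma+\theta\le\pi/2.\tag{4}$$

For $\theta=0$ this gives, up to normalization, all non-negative weights that depend only on the row. A row with $b=0$ is a shift, so both relative positions of the boundary half-circles are included.

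For $n\ge1$ the second condition in (4) follows from the first. Cells with parameter $0$ or $\gamma$ are frozen, and we contract or delete the corresponding bonds. Then $\theta=\gamma/4$, with $u_j$ alternating between $\gamma/4$ and $3\gamma/4$, gives the critical random-cluster model on the square lattice in its standard orientation. The choice $\theta=\gamma/6$, with $u_j$ alternating between $\gamma/6$ and $\gamma/2$, gives the triangular lattice and its hexagonal dual.

It suffices to prove (3) for strictly positive $a$ and $b$. The remaining cases follow by Hurwitz's theorem.

Following Ref. [1], we orient the loops and regard them as level lines of a height $h(i,j)$, which changes by $\pm1$ between neighboring sites. The even sites of the bottom row have height $0$, and those of the top row have a common height $H$. For odd $i$ we put $\sigma_i=h(i,0)$ and $\sigma'_i=h(i,N)-H$.

Write $\alpha=w+w^{-1}$. The non-contractible loops then contribute $w^H$. A quarter-circle receives the factor $e^{\pm \mathrm i\gamma/4}$, according as the site it surrounds is on its higher or lower side. These factors give $e^{\pm\mathrm i\gamma}$ for a contractible loop and $1$ for a non-contractible one. A cell has the total weight

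$$a\,\delta(h_{SW},h_{NE})\,e^{\mathrm i\gamma\kappa/4}+b\,\delta(h_{NW},h_{SE})\,e^{-\mathrm i\gamma\kappa/4},\qquad \kappa=h_{NW}+h_{SE}-h_{SW}-h_{NE}.\tag{5}$$

With $c=\sin\gamma$ we have $ae^{\pm\mathrm i\gamma/2}+be^{\mp\mathrm i\gamma/2}=c\,e^{\pm\mathrm i(u-\gamma/2)}$. Hence (5) is a six-vertex weight times $e^{\mathrm i(u-\gamma/2)\kappa/2}$. The product of the six-vertex weights is

$$W(h)=\prod_{\text{cells}}c\,(a/c)^{(h_{NW}-h_{SE})^2/4}\,(b/c)^{(h_{SW}-h_{NE})^2/4},\qquad a,b\le c.\tag{6}$$

The sum of $\kappa$ along a row vanishes. Its sums along the columns on the left and on the right of an odd $i$ are $\pm(\sigma_i-\sigma_i')$. Including the half-circles, we obtain

$$Z=\sum_h W(h)\,w^H\prod_{i\ \mathrm{odd}}e^{\mathrm i(\gamma/2+\theta)\sigma_i+\mathrm i(\gamma/2-\theta)\sigma_i'}.\tag{7}$$

This formula also holds with all boundary phases conjugated, because the two signs of the phase could have been interchanged.

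## III. The partition function as a quantum Wronskian

Consider the space spanned by the height profiles $|h\rangle$ of a row, with the relation $|h+1\rangle=w|h\rangle$. Let $T(u)$ add one row with the weights (6). These six-vertex transfer matrices commute for all complex $u$ [8]. We put $X=T(u_N)\cdots T(u_1)$.

Let $|x,y\rangle$ be the sum of all profiles with even sites at height $0$, with a factor $x$ for each odd site at $+1$ and $y$ for each odd site at $-1$. The covector $\langle x,y|$ vanishes on a profile unless its even sites have a common height $H$. In that case it gives $w^H$ times the same factors, with heights measured from $H$. Define

$$V(u)=|\sin(u+\theta),\sin(u-\theta-\gamma)\rangle,\qquad \bar V(u)=\langle\sin(u-\theta),\sin(u+\theta-\gamma)|.\tag{8}$$

We compute $T(u)V(u)$ by a triangularity argument of the kind Baxter used to construct his $Q$ matrix [8]. Let $a_1,b_1$ and $a_2,b_2$ be the weights of the cells on the left and on the right of an odd site $i$. After summation over $\sigma_i$, these two cells contribute to $T(u)|x,y\rangle$ a factor that depends on the new heights at $i-1,i,i+1$:

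$$\begin{aligned}
(1,2,1)&:\ b_1a_2\,x, & (1,0,1)&:\ c^2x+a_1b_2\,y,\\
(-1,0,-1)&:\ c^2y+a_1b_2\,x,\qquad & (-1,-2,-1)&:\ b_1a_2\,y,\\
(1,0,-1)&:\ c\,(b_2x+a_1y), & (-1,0,1)&:\ c\,(a_1x+b_2y).
\end{aligned}\tag{9}$$

In $V(u)$ we have $x=a_1$ and $y=-b_2$, so the entry $(1,0,-1)$ vanishes. By periodicity, the new heights of the even sites are then all $+1$ or all $-1$. Next we use

$$c^2-b_2^2=-a_2\sin(u-\theta-2\gamma),\qquad a_1^2-c^2=-b_1\sin(u+\theta+\gamma).$$

The first line of (9) becomes $-a_1a_2$ times the two components of $V(u-\gamma)$. The second line becomes $-b_1b_2$ times those of $V(u+\gamma)$. With $A(u)=[\sin(u+\theta)\sin(u-\theta)]^m$, this gives

$$(-1)^mT(u)V(u)=wA(u)V(u-\gamma)+w^{-1}A(u-\gamma)V(u+\gamma).\tag{10}$$

Rotating the row by $\pi$ replaces $\theta$ by $-\theta$ and $w$ by $w^{-1}$. Therefore

$$(-1)^m\bar V(u)T(u)=w^{-1}A(u)\bar V(u-\gamma)+wA(u-\gamma)\bar V(u+\gamma).\tag{11}$$

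We substitute (10) and (11) into $\bar V(u)XT(u)V(u)=\bar V(u)T(u)XV(u)$. The result says that

$$\mathcal W(u)=\frac{w\,\bar V(u+\gamma)XV(u)-w^{-1}\bar V(u)XV(u+\gamma)}{A(u)}\tag{12}$$

satisfies $\mathcal W(u)=\mathcal W(u-\gamma)$. This meromorphic function also has period $\pi$. It is therefore constant for irrational $\gamma/\pi$, and by continuity for all $\gamma$.

As $u\to-\mathrm i\infty$, the vectors (8) reproduce the boundary phases in (7). Both matrix elements in (12), divided by $A(u)$, tend to $Z$. At $u=\pi/2$ the two matrix elements are exchanged by $h\to-h$, $w\to w^{-1}$. Equating the two values of $\mathcal W$, we arrive at

$$(w-w^{-1})\,Z(w+w^{-1})=w\,\Theta(w)-w^{-1}\Theta(w^{-1}),\tag{13}$$

where

$$\Theta(w)=\langle s,1|X|1,t\rangle,\quad \Theta(w^{-1})=\langle 1,s|X|t,1\rangle,\quad s=\frac{\cos(\gamma-\theta)}{\cos\theta},\quad t=\frac{\cos(\gamma+\theta)}{\cos\theta}.\tag{14}$$

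Under the conditions (4) we have $0\le t\le s\le1$. All weights in $\Theta$ are thus non-negative.

Expression (12) is a quantum Wronskian [9], with boundary states in place of the $Q$ functions. This agrees with the appearance of $Q$ in the overlaps of two-site states with Bethe vectors [10]. Equation (13) is a lattice counterpart of the subtraction of null states in Cardy's formula [5].

## IV. Zeros of the partition function

We first need an auxiliary statement about heights with positive weights. Its proof is an induction on the set of fixed variables, in the manner of Ref. [11].

Take a finite connected bipartite graph. A height function is even on one sublattice, odd on the other, and changes by $\pm1$ along each edge. Fix a vertex $o'$. For a non-empty set $B$ of vertices and the restriction $\eta$ of a height function to $B$, define

$$Y(B,\eta)=\sum_{h|_B=\eta}w^{h_{o'}}\prod_v\mu_v^{h_v}\prod_{\{v,v'\}}J_{vv'}^{(h_v-h_{v'})^2/4}.\tag{15}$$

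Here $\mu_v>0$, $0<J_{vv'}\le1$, and each pair $\{v,v'\}$ has a common neighbor. Let $\psi=\arg w$ lie in $[0,\pi/2)$. We claim:

1. $Y(B,\eta)\ne0$, so that $\arg Y$ is defined by continuity from $w>0$.
2. If $v\notin B$ has a neighbor in $B$, then $\arg Y$ is non-decreasing in $\mu_v$.
3. If $\eta\le\eta'$, then $\arg Y(B,\eta)\le\arg Y(B,\eta')$.

Note that adding $2$ to $\eta$ increases $\arg Y$ by exactly $2\psi$. The claims are obvious when $B$ contains all vertices. Assume them for all sets larger than $B$.

A vertex $v\notin B$ adjacent to $B$ has at most two possible heights. If it has one, we can add it to $B$. If it has two, $e$ and $e+2$, we write $Y=Y_-+Y_+$ accordingly. Since $(\eta,e)\le(\eta,e+2)\le(\eta+2,e+2)$, claim 3 for $B\cup\{v\}$ gives

$$0\le\arg Y_+-\arg Y_-\le2\psi<\pi.\tag{16}$$

Hence $Y\neq0$ and $\arg Y_-\le\arg Y\le\arg Y_+$. Increasing $\mu_v$ increases $|Y_+/Y_-|$ and leaves both phases fixed. This proves claims 1 and 2.

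For claim 3, extend $\eta$ and $\eta'$ to height functions $h$ and $h'$. Passing to their minimum and maximum, we may assume $h\le h'$. Among the vertices where $h<h'$, one with the smallest $h$ is a local minimum of $h$ and can be raised by $2$. It is therefore enough to consider $h$ and $h'$ that differ at a single vertex $v_0\in B$.

Suppose first that $v_0$ has a neighbor $v\notin B$. Then $e=\eta_{v_0}+1$ is the largest height of $v$ allowed by $\eta$ and the smallest allowed by $\eta'$. So

$$\arg Y(B,\eta)\le\arg Y(B\cup\{v\},(\eta,e))\le\arg Y(B\cup\{v\},(\eta',e))\le\arg Y(B,\eta').$$

Suppose instead that all neighbors of $v_0$ lie in $B$. Then $\eta$ and $\eta'$ allow the same heights outside $B$. Up to a positive factor, and a factor $w^2$ if $v_0=o'$, the change of $\eta$ replaces $\mu_v$ by $\mu_v/J_{v_0v}$. Each such $v$ lies in $B$ or is adjacent to it, so claim 2 completes the induction.

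We now return to the cylinder. Merge the even bottom sites into a vertex $o$ and the even top sites into $o'$, and consider

$$F(p,p')=\langle p',1-p'|X|1-p,p\rangle,\qquad 0\le p,p'\le1.$$

Inside this square, Eq. (6) shows that $F$ has the form (15) with $B=\{o\}$, up to a positive factor. It is therefore non-zero for $\operatorname{Re}w>0$. The same holds on the boundary of the square by Hurwitz's theorem, because $F>0$ at $w=1$.

By claim 2, $\arg F$ is non-increasing in $p$. By claim 3 for the whole bottom row, its total decrease is at most $2\psi$, since the profile $(0,1,0,1,\dots)$ lies below $(0,-1,0,-1,\dots)+2$. The substitution $h\to H-h$ exchanges the roles of $o$ and $o'$ and gives the same statements for $p'$.

The map $h(i,j)\to H-1-h(1-i,N-j)$ takes the configurations counted by $F(0,0)$ to those counted by $F(1,1)$, and lowers $H$ by $2$. It preserves the weights (6) apart from reversing the order of the rows, which does not change $X$. Thus

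$$F(0,0)=w^2F(1,1).\tag{17}$$

The decrease of $\arg F$ from $(0,0)$ to $(1,1)$ lies in $[0,4\psi]$ and equals $2\psi$ modulo $2\pi$. It is therefore exactly $2\psi$.

Put $p=t/(1+t)$ and $p'=s/(1+s)$, both at most $1/2$. Up to a common positive factor, $\Theta(w)=F(p,p')$ and $\Theta(w^{-1})=F(1-p,1-p')$. These two points lie on a monotone path from $(0,0)$ to $(1,1)$, so

$$2\psi\le\arg\frac{w\,\Theta(w)}{w^{-1}\Theta(w^{-1})}\le4\psi.\tag{18}$$

For $0<\psi<\pi/2$ this phase lies strictly between $0$ and $2\pi$. By Eq. (13), $Z\ne0$. The case $\psi<0$ follows by conjugation, and $\psi=0$ follows from the non-negativity of the coefficients of $Z$.

The half-plane $\operatorname{Re}w>0$ is mapped onto $\operatorname{Re}\alpha>0$. Also $k\equiv H\equiv N \pmod 2$, so $Z(-\alpha)=(-1)^NZ(\alpha)$. All zeros of $Z$ are thus imaginary, which proves Eq. (3) for $0\le n<2$.

For $n\ge2$ the quantity $\mathrm i\gamma$ is real. The weight (5) is then a six-vertex weight with $c^2=a^2+b^2+nab$, times a real exponential of $\kappa$. Hence $Z$ itself has the form (15), and claim 1 gives Eq. (3).

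The range $n\ge0$ cannot be extended below zero. For $L=N=2$ and $a=b=1$, the sixteen configurations give

$$Z=(4+3n)\alpha^2+n(2+n)^2,$$

which has a positive zero for $-4/3<n<0$.

## V. Distribution of non-contractible loops

By Eq. (3), the generating function of $k$ factorizes. For every $\alpha>0$ we have, in distribution,

$$k=r+2\sum_{j=1}^d\epsilon_j,\qquad \operatorname{Prob}(\epsilon_j=1)=\frac{\alpha^2}{\alpha^2+\xi_j},\tag{19}$$

with independent $\epsilon_j\in\{0,1\}$. The number of wrapping clusters equals $\sum_j\epsilon_j$ up to an additive constant.

The standard results on such sums [12] now apply. The distribution is log-concave on the integers $K\equiv N\pmod 2$. If its variance is $D>0$, then for these $K$

$$\left|\operatorname{Prob}(k=K)-\sqrt{\frac{2}{\pi D}}\;e^{-(K-\langle k\rangle)^2/2D}\right|\le\frac{\mathrm{const}}{D},\tag{20}$$

with an absolute constant. So $k$ is asymptotically normal along any sequence of cylinders and fugacities with $D\to\infty$.

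We next let $N\to\infty$ with the same $a,b>0$ in all cells. For $w>0$ the matrix $T$ is non-negative and primitive, since it allows both $h\to h+1$ and the same step with one local maximum lowered. Near $w=1$ it therefore has a simple dominant eigenvalue $\Lambda(w)$, and $Z\Lambda^{-N}$ tends to a limit $C(w)$.

This limit is not identically zero. For $n\ge2$ the boundary vectors are non-negative. For $n<2$ the functions $\Theta(w^{\pm1})\Lambda^{-N}$ have non-zero limits, which by (18) cannot cancel in (13) when $\psi>0$. Hurwitz's theorem then gives $C\ne0$, so $f_L=\lim N^{-1}\ln Z=\ln\Lambda$ near $\alpha=2$.

The measures $N^{-1}(\tfrac r2\delta_0+\sum_j\delta_{\xi_j})$ have mass at most $1/2$, because $k\le N$. Their Stieltjes transforms converge on an open set, so they converge vaguely to a positive measure $\nu_L$ on $[0,\infty)$. Hence $f_L$ exists and is analytic for all $\operatorname{Re}\alpha>0$, with

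$$f_L(\alpha)-f_L(1)=\int\ln\frac{\alpha^2+\xi}{1+\xi}\,d\nu_L(\xi),\qquad \rho_L(\alpha)=\int\frac{2\alpha^2\,d\nu_L(\xi)}{\alpha^2+\xi}.\tag{21}$$

In particular, $\rho_L$ is non-decreasing and concave in $\alpha^2$ at every finite $L$, and $\rho_L(\alpha)/\rho_L(1)$ lies between $1$ and $\alpha^2$. For $n=1$ this turns the exact value of Ref. [4] into bounds at every fugacity.

By analytic continuation, $\Lambda=e^{f_L}$ is an eigenvalue of $T$ for all $\operatorname{Re}w>0$. We show that it remains simple and strictly dominant there.

For large $N$ each matrix element of $T^N$ is positive at $w=1$. It is also a limit of sums (15), with the top profile selected by the $\mu_v$, so it has no zeros in the half-plane. Its $N$th root is locally bounded and, by Vitali's theorem, tends to $\Lambda$. Thus $|\Lambda|$ is the spectral radius. The largest modulus of the other eigenvalues, divided by $|\Lambda|$, is subharmonic. It is at most $1$, and less than $1$ at $w=1$, so it is less than $1$ everywhere. It follows that $C(w)$ exists and is non-zero in the whole half-plane.

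## VI. Cumulants and the density of zeros for a large perimeter

Let $0\le n<2$ and $a=b$. For real twist, $|\phi|<\pi$, one has

$$f_L=Lf_\infty+\frac1L\left(\frac\pi6-\frac{\phi^2}{4(\pi-\gamma)}\right)+o(1/L),\tag{22}$$

with $f_\infty$ independent of $\phi$. This is the known Bethe-ansatz expansion [13], and we claim no novelty for it. The Appendix supplies the control of the remainder.

Equation (21) extends it to complex fugacities. On a compact subset of $\operatorname{Re}\alpha>0$, the logarithm in (21) is bounded in modulus by a constant times its value at $\alpha=2$. Since $\nu_L$ is positive, the functions $L[f_L(\alpha)-f_L(1)]$ are locally bounded, uniformly in $L$. By Vitali's theorem, *Eq. (22) holds locally uniformly for $\operatorname{Re}\alpha>0$, with $|\operatorname{Re}\phi|<\pi$, and may be differentiated any number of times.*

The cumulants of $k$ per unit height are $(\alpha\partial_\alpha)^jf_L$, where $\alpha\partial_\alpha=-2\cot(\phi/2)\,\partial_\phi$. The first derivative proves Eq. (2) for all $\alpha>0$, including $\alpha>2$, where the twist is imaginary. The second gives

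$$\lim_{L\to\infty}\lim_{N\to\infty}\frac{L\,D}{N}=\frac{(\phi-\sin\phi)\cos(\phi/2)}{(\pi-\gamma)\sin^3(\phi/2)},\tag{23}$$

which equals $4/(3\sqrt3)-1/\pi$ for percolation. The higher cumulants also scale as $N/L$. This reconciles the non-Gaussian behavior noted in Ref. [2] with the normal approximation (20).

To find the zeros, we use the integral

$$\int_0^\infty\frac{2\alpha^2\,d\beta}{\alpha^2+4\sinh^2\beta}=\phi\cot(\phi/2).$$

Comparing it with (2) and (21), and using the uniqueness of the Stieltjes transform, we obtain

$$\lim_{L\to\infty}L\,\nu_L\big([0,4\sinh^2\beta]\big)=\frac{\beta}{\pi-\gamma}.\tag{24}$$

The zeros $\alpha=\pm2\mathrm i\sinh\beta$ thus become uniformly distributed in $\beta$, with density $N/[(\pi-\gamma)L]$.

This can be checked at $n=0$. The product found in Ref. [2] has $\beta_j=\tfrac L2\ln[(1+\sin x_j)/|\cos x_j|]$ with $x_j=2\pi j/N\in(0,\pi]$. Each end of this interval contributes the density $N/(\pi L)$, and their sum agrees with (24) at $\gamma=\pi/2$.

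Our proof for $0<n<2$ uses commuting transfer matrices. It does not decide whether Eq. (3) holds away from criticality or on arbitrary graphs in an annulus.

## Appendix

We prove Eq. (22) for $w=e^{\mathrm i\phi/2}$, $|\phi|<\pi$, $\theta=0$ and $u=\gamma/2$. The argument is a real-variable form of the method of Ref. [14]. The a priori bound is in the spirit of Ref. [15].

*The roots.* The left eigenvector $\langle\Lambda|$ of the simple eigenvalue $\Lambda$ is common to all $T(u)$ and depends continuously on $(\gamma,\phi)$. By (10), the function $Q(u)=\langle\Lambda|V(u)$ obeys

$$(-1)^m\Lambda(u)Q(u)=w\sin^L\!u\;Q(u-\gamma)+w^{-1}\sin^L(u-\gamma)\,Q(u+\gamma).\tag{A1}$$

The coefficients of $e^{\pm\mathrm imu}$ in $Q$ are proportional to the overlaps of $\langle\Lambda|$ with the two versions of the boundary state in (7). They are non-zero because $C(w)\neq0$. Hence

$$Q(u)\propto\prod_{j=1}^m\sin(u-\gamma/2-\mathrm i\lambda_j).$$

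The antilinear map $|h\rangle\to|-h\rangle$ commutes with $T(\gamma/2)$ and sends $V(u)$ to $(-1)^mV(\gamma-\bar u)$. The set of the $\lambda_j$, taken modulo $\mathrm i\pi$, is therefore closed under conjugation.

For real roots, the ratio of the two terms on the right of (A1) at $u=\gamma/2+\mathrm i\lambda$ is $e^{2\pi\mathrm iz(\lambda)}$, where

$$2\pi z(\lambda)=L\vartheta_{\gamma/2}(\lambda)-\sum_j\vartheta_\gamma(\lambda-\lambda_j)+\pi m+\phi,\qquad \vartheta_x(\lambda)=2\arctan(\cot x\tanh\lambda).$$

We claim that $\lambda_1<\dots<\lambda_m$ are real and that $z(\lambda_j)=j-\tfrac12$. At $(\gamma,\phi)=(\pi/2,0)$, the known free-fermion eigenvalue [8] satisfies (A1) with the polynomial $Q_0$ that has these roots. There (A1) determines $Q(u-\pi/2)/Q(u)$. Since $Q_0(u)$ and $Q_0(u-\pi/2)$ have no common zero, $Q\propto Q_0$.

The set of parameters where the claim holds is open, because simple real roots stay real by symmetry. It is closed, because roots with different values of $z$ cannot merge. So the claim holds for all $0<\gamma\le\pi/2$, $|\phi|<\pi$.

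*An a priori bound.* Put $S(\lambda)=\#\{j:\lambda_j\le\lambda\}-z(\lambda)$. Then $S(\pm\infty)=S_\infty=-\phi/2\pi$. The Fourier transform of $\vartheta_x'/2\pi$ is $\sinh[(\pi/2-x)\omega]/\sinh(\pi\omega/2)$. Solving the definition of $z$ for $z'$ gives

$$z'=L\varrho-R'*S,\qquad \varrho(\lambda)=\frac1{2\gamma\cosh(\pi\lambda/\gamma)},\qquad \hat R(\omega)=\frac{\sinh[(\pi/2-\gamma)\omega]}{2\sinh[(\pi-\gamma)\omega/2]\cosh(\gamma\omega/2)}.\tag{A2}$$

The kernel $R$ is a convolution of two non-negative functions, and $R_0=\int R=(\pi/2-\gamma)/(\pi-\gamma)<\tfrac12$.

Since $z+R*S$ is increasing, $z$ can decrease by at most $2R_0\sup|S|$ over any interval. Comparing $z(\lambda)$ with its values at the adjacent roots, or at $\pm\infty$, we get $\sup|S|\le\tfrac12+2R_0\sup|S|$. So $S$ is bounded uniformly in $L$, and so are $z'-L\varrho$ and its derivatives.

On any bounded interval, $S$ is therefore a sawtooth between $\pm\tfrac12$ with period $O(1/L)$. It follows that $S\to0$ and $S^2\to\tfrac1{12}$ when tested against integrable functions.

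*The limit of the integrals.* Let $g$ be smooth with integrable derivative, and put $[g]=g(\infty)-g(-\infty)$ and $S_0=S-S_\infty$. The function $S^2$ is continuous, $(S^2)'=-2Sz'$, and $R'$ is odd. Equation (A2) thus gives

$$\begin{aligned}L\int g\varrho S={}&-\tfrac12[g]S_\infty^2+\tfrac12\int g'S^2-S_\infty\int g'\,(R*S_0)\\&+\tfrac12\iint\big(g(\lambda)-g(\lambda')\big)R'(\lambda-\lambda')S_0(\lambda)S_0(\lambda').\end{aligned}$$

The last kernel is integrable over the plane, with integral $-R_0[g]$. Using the weak limits, we obtain

$$L\int g\varrho S\;\longrightarrow\;\frac{[g]}2\left(\frac1{12}-(1-R_0)S_\infty^2\right)=\frac{[g]}{4\pi}\left(\frac\pi6-\frac{\phi^2}{4(\pi-\gamma)}\right).\tag{A3}$$

*The eigenvalue.* Assume that $0$ is not a root. If it is, we work at $u=\gamma/2+\mathrm i\varepsilon$ and let $\varepsilon\to0$, the estimates being uniform in $\varepsilon$. Equation (A1) gives

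$$f_L=L\ln\sin(\gamma/2)+\ln|2\cos\pi z(0)|+\sum_jE(\lambda_j),\qquad E(\lambda)=\ln\left|\frac{\sin(\gamma+\mathrm i\lambda)}{\sinh\lambda}\right|.$$

By (A2), the sum equals $L\int E\varrho+\int(E-R*E)\,dS$. The Fourier transform of $E-R*E$ is $(\pi/\omega)\tanh(\gamma\omega/2)$, so this function is $-\ln|\tanh(\pi\lambda/2\gamma)|$. With $f_\infty=\ln\sin(\gamma/2)+\int E\varrho$, integration by parts yields

$$f_L-Lf_\infty=\ln|2\cos\pi z(0)|+2\pi\,\mathrm{PV}\!\int\coth(\pi\lambda/\gamma)\,\varrho\,S\,d\lambda.\tag{A4}$$

We split the integral with a smooth cutoff $\chi$ of compact support, equal to $1$ near $0$. In the variable $\zeta=[z(\lambda)-z(0)]/L$, the part containing $\chi$ is $\mathrm{PV}\!\int G(\zeta)S\,d\zeta/\zeta$. Here $G(0)=1$, and the support and derivatives of $G$ are bounded uniformly in $L$. Inserting $S=\sum_{j\ge1}(-1)^j\sin(2\pi jz)/(\pi j)$, we find that this part equals

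$$\sum_{j\ge1}\frac{(-1)^j\cos2\pi jz(0)}{j}+O(L^{-2})=-\ln|2\cos\pi z(0)|+O(L^{-2}).$$

It cancels the first term of (A4). The remaining part is given by (A3) with $g=2\pi(1-\chi)\coth(\pi\lambda/\gamma)$, for which $[g]=4\pi$. This proves Eq. (22).

## References

[1] R. J. Baxter, S. B. Kelland and F. Y. Wu, J. Phys. A **9**, 397 (1976).

[2] F. C. Alcaraz, J. G. Brankov, V. B. Priezzhev, V. Rittenberg and A. M. Rogozhnikov, arXiv:1409.7848.

[3] R. Kenyon, arXiv:1001.4028; a corrected proof is given in arXiv:1702.03802.

[4] A. M. Povolotsky, arXiv:2101.12096; arXiv:2202.08720.

[5] H. Saleur and M. Bauer, Nucl. Phys. B **320**, 591 (1989); J. Cardy, J. Stat. Phys. **125**, 1 (2006).

[6] M. Ang, G. Remy and X. Sun, arXiv:2203.12398.

[7] H. Duminil-Copin, K. K. Kozlowski, P. Lammers and I. Manolescu, arXiv:2603.06268; E. Averous, H. Duminil-Copin, T. He, P. Lammers and I. Manolescu, arXiv:2610.07454 and arXiv:2610.08507; OpenAI, *Conformal limits of critical square-lattice random-cluster interfaces*, preprint (2026).

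[8] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press (1982), Chapters 8 and 9.

[9] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **190**, 247 (1997); G. P. Pronko and Yu. G. Stroganov, J. Phys. A **32**, 2333 (1999).

[10] B. Pozsgay, arXiv:1801.03838.

[11] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972); A. Barvinok and P. Soberón, arXiv:1406.1771.

[12] J. Pitman, J. Combin. Theory A **77**, 279 (1997).

[13] C. J. Hamer, G. R. W. Quispel and M. T. Batchelor, J. Phys. A **20**, 5677 (1987); F. C. Alcaraz, M. N. Barber and M. T. Batchelor, Ann. Phys. (NY) **182**, 280 (1988).

[14] A. Klümper, M. T. Batchelor and P. A. Pearce, J. Phys. A **24**, 3111 (1991); C. Destri and H. J. de Vega, Nucl. Phys. B **438**, 413 (1995).

[15] H. Duminil-Copin, K. K. Kozlowski, D. Krachun, I. Manolescu and T. Tikhonovskaia, Commun. Math. Phys. **395**, 1383 (2022).
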